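\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\B}{\mathcal{B}}

\title{The Dimension of Posets without Large Standard Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $k\geq 3$, we show that an $n$-element poset with no induced
$S_k$ has dimension at most $n^{1-1/(k-1)+o(1)}$; known examples reach
$n^{1-1/(k-2)-o(1)}$. We also show that dimension linear in $n$ forces
a standard example of order $\Omega(\log n/\log\log n)$, which is best
possible.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a poset goes back to Dushnik and Miller \cite{DM}. A
family of linear extensions of a finite poset $P$ is a
\emph{realizer} if its intersection is $P$, and the \emph{dimension}
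$\dim(P)$ is the size of a smallest realizer.

The \emph{standard example} $S_k$ has elements
$x_1,\ldots,x_k,y_1,\ldots,y_k$, and its only relations are $x_i<y_j$
for $i\neq j$. Its dimension is $k$. Subposets are always induced, and
$P$ is \emph{$S_k$-free} if none of its subposets is isomorphic to
$S_k$. We write $|P|$ for the number of elements of $P$, $[n]$ for
$\{1,\ldots,n\}$, and $D[y]$ for the \emph{closed downset}
$\{x\in P:x\leq y\}$.

By a theorem of Hiraguchi \cite{Hir}, $\dim(P)\leq|P|/2$ whenever
$|P|\geq4$, and the standard examples attain this bound. Bir\'o,
F\"uredi, and Jahanbekam \cite{BFJ} conjectured that a poset on $2n$
elements with dimension at least $tn$, for a constant $t$ close enough
to $1$, contains a standard example of order linear in $n$. Bir\'o,
Hamburger, and P\'or \cite{BHP} proved that such a poset contains any
fixed $S_k$ once $n$ is large: $S_k$-free posets on $n$ elements have
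dimension $o(n)$. The conjecture itself is false, as they later
observed with Trotter \cite{BHPT}.

The strongest upper bound known to us is due to Hodor, Micek, and
Trotter \cite{HMT}. They proved that an $S_k$-free poset on $n$
elements has dimension
\[
O\bigl(k\,n^{1-1/(2^{k-1}-1)}\log n\bigr).
\]
Improving on a random construction from \cite{BHKPTW}, they also gave
$S_k$-free posets of dimension $n^{1/3-o(1)}$ for $k=3$, and
$n^{1-1/(k-2)-o(1)}$ for $k\geq4$. Thus the saving in the exponent was
only known to lie between about $2^{1-k}$ and about $1/k$.

\medskip

Here we lower the exponent of the upper bound to $1-1/(k-1)$. This is
an improvement for every $k\geq 3$ (for $k=3$, from $2/3$ to $1/2$),
and it shows that the saving is $1/k+O(1/k^2)$. It does not give the
exact exponent. A second bound, uniform in $k$, yields the correct
form of the conjecture above: the order of the standard example forced
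by linear dimension is $\Theta(\log n/\log\log n)$. The bound of
\cite{HMT} forces order about $\log\log n$.

\medskip

Several ingredients come from earlier work. Like \cite{HMT}, we solve
a fractional problem about linear orders and then round, and the two
consequences of $S_k$-freeness that we use appear there in the
language of bipartite posets. Lemma~\ref{lemma:sample} is the sampling
lemma of Clarkson \cite{Cla}, with the proof by symmetry found in
\cite{GW}. Turning sets into unions of few intervals is an idea from
the work of Chazelle and Welzl \cite{CW} on spanning paths with low
crossing number. The main new tool is a sequence of random partitions
in which every cell draws its own samples, together with a bound on
the number of cells (Lemma~\ref{lemma:count}).

\section{Preliminaries}

\begin{definition}
For $k\geq3$, let $D(n,k)$ be the largest dimension of an $S_k$-free
poset on $n$ elements, and let
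\[
\gamma_k=\limsup_{n\to\infty}\frac{\ln D(n,k)}{\ln n}.
\]
\end{definition}

Our results are the following two theorems.

\begin{theorem}\label{thm:main}
For every $k\geq3$ there is a constant $C_k$ such that for all
$n\geq3$,
\[
D(n,k)\leq n^{1-\frac{1}{k-1}}\exp\bigl(C_k\sqrt{\ln n\ln\ln n}\bigr).
\]
In particular, $\gamma_k\leq1-\frac{1}{k-1}$.
\end{theorem}

\begin{theorem}\label{thm:uniform}
For all $k\geq3$ and $n\geq3$,
\[
D(n,k)\leq 15k\,n^{1-\frac{1}{160k}}\ln n.
\]
\end{theorem}

Both are deduced in Section~\ref{sect:posets} from statements about
set systems.

\medskip

Let $\B$ be a family of subsets of a finite set $A$ of \emph{points}.
The intersection of the empty subfamily is taken to be $A$. We say
that $\B$ has \emph{breadth at most $d$} if from every subfamily one
can select at most $d$ members with the same intersection as the whole
subfamily. This property passes to subfamilies, and to the
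\emph{trace} $\{B\cap Q:B\in\B\}$ on any $Q\subseteq A$.

A \emph{pair} is an ordered pair $(a,B)$ with $B\in\B$ and
$a\in A\setminus B$. A linear order on $A$ \emph{reverses} $(a,B)$ if
it puts $a$ above every point of $B$. A linear order on a subset $Q$
is always extended to $A$ by placing $A\setminus Q$ at the bottom. If
it reverses $(a,B\cap Q)$ in the trace, then its extension reverses
$(a,B)$.

\begin{definition}
Let $p(m,d)$ be the largest number $p$ with the following property.
For every family of breadth at most $d$ on at most $m$ points, and
every probability measure $\mu$ on its pairs, some linear order
reverses a set of pairs of measure at least $p$.
\end{definition}

Given $\mu$ and $X\subseteq A$, let $\mu(X)$ be the measure of the set
of pairs $(a,B)$ with $a\in X$, and let $\nu_X$ be the distribution of
$B$ conditioned on $a\in X$. For one point we write $\mu(a)$ and
$\nu_a$. Passing to a trace, we may and do assume that $\mu(a)>0$ for
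all $a$. An order with $a$ on top reverses measure at least $\mu(a)$,
so $p(m,d)\geq1/m$.

\section{Set systems of bounded breadth}

\subsection{Random partitions}\label{sect:cells}

Fix a family $\B$ of breadth at most $d$ on $A$, where $d\geq1$, and a
probability measure $\mu$ on its pairs. Let $T\geq1$, let
$r_1,\ldots,r_T$ be nonnegative integers, and let $r_0=0$. For every
point $a$ and every \emph{level} $t=0,\ldots,T$ we construct random
sets with $a\in X_t(a)\subseteq Z_t(a)$. The sets $X_t(a)$ will
partition $A$, and we call them the \emph{cells} of level $t$. Cells
of different levels are regarded as different objects.

Start with $X_0(a)=Z_0(a)=A$. At step $t\geq1$, for each $s<t$ and
each cell $X$ of level $s$, draw a fresh list $R_t(X)$ of $r_{t-s}$
independent sets with distribution $\nu_X$. Let $Z_t(a)$ be the
intersection of $Z_{t-1}(a)$ with all those sets in the lists
\[
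R_t(X_0(a)),\ R_t(X_1(a)),\ \ldots,\ R_t(X_{t-1}(a))
\]
that contain $a$, and let
\[
X_t(a)=\{x\in X_{t-1}(a):Z_t(x)=Z_t(a)\}.
\]
It is convenient to add a last level, with
$X_{T+1}(a)=Z_{T+1}(a)=\{a\}$. The cells form a rooted tree under
refinement. We say that $B$ \emph{cuts $a$ at level $t$} if $a\in B$
but $Z_t(a)\not\subseteq B$.

\begin{lemma}\label{lemma:sample}
For every point $a$ and all $0\leq s\leq t\leq T$,
\[
\mathbb{E}\,\nu_{X_s(a)}\{B:B\text{ cuts $a$ at level $t$}\}
\leq\frac{d}{r_{t-s}+1}.
\]
\end{lemma}
\begin{proof}
This is trivial for $s=t$, so let $s<t$. Condition on the first $s$
steps, which determine $X=X_s(a)$. Append to $R_t(X)$ one more
independent set $B$ with distribution $\nu_X$. Call an entry of the
extended list essential if it contains $a$, and deleting it changes
the intersection of the entries that contain $a$. At most $d$ entries
are essential, by the breadth condition. If $B$ cuts $a$ at level $t$,
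then $B$ is essential. By symmetry, this has probability at most
$d/(r_{t-s}+1)$.
\end{proof}

A single step may split a cell into a huge number of pieces. The next
lemma shows that the total number of cells is nevertheless small.

\begin{lemma}\label{lemma:count}
Let $L\geq1$ and $t\leq T$. For every outcome of the construction, the
number of cells of level $t$ is at most
\[
L^{dt}\exp\Bigl(T\sum_{j=1}^T r_jL^{-j}\Bigr).
\]
\end{lemma}
\begin{proof}
An \emph{address} is a triple $(s,u,i)$ with $0\leq s<u\leq t$ and
$i\in[r_{u-s}]$. It has \emph{start} $s$, \emph{end} $u$, and
\emph{length} $u-s$. For a given point $a$, it names the $i$th set of
$R_u(X_s(a))$, and if $G$ is a set of addresses, then $\bigcap G$
denotes the intersection of the sets named. We assign to $a$ a set $H$
of addresses with two properties.
\begin{enumerate}[i)]
\item The lengths of the addresses in $H$ sum to at most $dt$.
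\item For each $j<t$, the intersection $W_j$ of the sets named by the
addresses in $H$ with start at most $j$ satisfies
$a\in W_j\subseteq Z_{j+1}(a)$.
\end{enumerate}

We use only addresses that name sets containing $a$, and we work
backwards. Let $G_t=\emptyset$. For $j=t-1,\ldots,0$, let $F_j$
consist of the addresses with end $j+1$, together with the addresses
in $G_{j+1}$ with start at most $j$. Choose $G_j\subseteq F_j$ with
$|G_j|\leq d$ and $\bigcap G_j=\bigcap F_j$. Let $H_j$ be the set of
addresses in $G_j$ with start exactly $j$, and let
$H=H_0\cup\cdots\cup H_{t-1}$.

An address $(s,u,i)\in H$ belongs to each of $G_s,\ldots,G_{u-1}$. So
the total length of $H$ is at most $\sum|G_j|\leq dt$, which is i).
For ii), we show by induction that
\[
W_j\subseteq Z_{j+1}(a)\cap\bigcap F_j.
\]
For $j=0$ we have $H_0=G_0$, so $W_0=\bigcap F_0\subseteq Z_1(a)$. Let
$j\geq1$. Since $G_j\setminus H_j\subseteq F_{j-1}$, the induction
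hypothesis gives
\[
W_j=W_{j-1}\cap\bigcap H_j\subseteq Z_j(a)\cap\bigcap G_j
=Z_j(a)\cap\bigcap F_j.
\]
The last set lies in $Z_{j+1}(a)$, because $F_j$ includes all the
addresses with end $j+1$ that name sets containing $a$. This proves
ii).

Next we show that $H$ determines $X_t(a)$. Suppose that $a$ and $a'$
are assigned the same $H$, and that they share their cells of levels
$0,\ldots,j$, where $j<t$. Addresses with start at most $j$ then name
the same sets for both points, so $W_j$ is the same for both. By ii),
$a'\in Z_{j+1}(a)$ and $a\in Z_{j+1}(a')$. The two points use the same
lists at step $j+1$, and it follows that a set in these lists contains
$a$ if and only if it contains $a'$. Hence $X_{j+1}(a)=X_{j+1}(a')$.
By induction, $X_t(a)=X_t(a')$.

It remains to count the sets $H$ that satisfy i). Write $\ell(H)$ for
the total length. There are at most $Tr_j$ addresses of length $j$, so
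the count is at most
\[
\sum_H L^{dt-\ell(H)}\leq L^{dt}\prod_{j=1}^T(1+L^{-j})^{Tr_j}
\leq L^{dt}\exp\Bigl(T\sum_{j=1}^T r_jL^{-j}\Bigr).\qedhere
\]
\end{proof}

\subsection{Fixed breadth}

We first treat families whose members are unions of few intervals.

\begin{lemma}\label{lemma:intervals}
Let $r,\kappa\geq1$ and $h,d\geq0$ be integers. Let $A$ be a linearly
ordered set with $|A|\leq r^h$, and let $\B$ be a family of breadth at
most $d$, each member of which is a union of at most $\kappa$
intervals of $A$. Then there is a random linear order on $A$ that
reverses each pair with probability at least $(18\kappa)^{-h}r^{-2d}$.
\end{lemma}
\begin{proof}
We use induction on $h$, for all $d$ at once. If $h=0$, then the only
order reverses every pair, and if $d=0$, then there are no pairs.
Otherwise divide $A$ into at most $r$ nonempty intervals of size at
most $r^{h-1}$, called blocks. Name the blocks $A_1,A_2,\ldots$ so
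that the families $\B_i=\{B\in\B:A_i\subseteq B\}$ satisfy
$|\B_1|\geq|\B_2|\geq\cdots$.

Call $(i,j)$ \emph{special} if there is a set
$B_0\in\B_i\setminus\B_j$. In that case the trace of $\B_j$ on $A_i$
has breadth at most $d-1$. Indeed, let $\mathcal{F}\subseteq\B_j$, and
select at most $d$ members of $\mathcal{F}\cup\{B_0\}$ with the same
intersection as $\mathcal{F}\cup\{B_0\}$. This intersection does not
contain $A_j$, so $B_0$ is among those selected. The others number at
most $d-1$, and their intersection agrees with that of $\mathcal{F}$
inside $B_0\supseteq A_i$.

Toss a fair coin to choose one of two procedures.
\begin{enumerate}[i)]
\item Choose a special $(i,j)$ uniformly at random, put $A_i$ on top,
and order it by the induction hypothesis for the trace of $\B_j$. (If
nothing is special, use any order.)
\item Mark each block independently with probability $1/(2\kappa+1)$.
Put the marked blocks on top, with larger indices higher, and order
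each of them by the induction hypothesis for the trace of $\B$.
\end{enumerate}

Consider a pair $(a,B)$ with $a\in A_i$. Suppose first that
$A_j\subseteq B$ for some $j>i$. Then $B\in\B_j\setminus\B_i$ and
$|\B_i|\geq|\B_j|$, so $(i,j)$ is special. Procedure i) therefore
shows that the pair is reversed with probability at least
\[
\frac{1}{2r^2}(18\kappa)^{-(h-1)}r^{-2(d-1)}\geq(18\kappa)^{-h}r^{-2d}.
\]

Now suppose that every block contained in $B$ has index less than $i$.
At most $2\kappa$ blocks meet $B$ without being contained in it.
Procedure ii) reverses the pair if $A_i$ is marked, no other block
among these $2\kappa$ is marked, and the order on $A_i$ reverses
$(a,B\cap A_i)$. Since
\[
\frac12\cdot\frac{1}{2\kappa+1}\Bigl(1-\frac{1}{2\kappa+1}\Bigr)^{2\kappa}
\geq\frac{1}{2e(2\kappa+1)}\geq\frac{1}{18\kappa},
\]
the required bound holds in this case too.
\end{proof}

\begin{theorem}\label{thm:fixed}
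For every $d\geq1$ there is a constant $c_d$ such that for all
$m\geq3$,
\[
p(m,d)\geq m^{\frac1d-1}\exp\bigl(-c_d\sqrt{\ln m\ln\ln m}\bigr).
\]
\end{theorem}
\begin{proof}
Since $p(m,d)\geq1/m$, we may assume that $m$ is large in terms of
$d$. Let $\B$ and $\mu$ be given, with $|A|\leq m$. Run the
construction of Section~\ref{sect:cells} with
\[
T=\lfloor(\log_2m)/d\rfloor,\qquad r_j=\lfloor2^j/T^2\rfloor
\quad(1\leq j\leq T).
\]
By Lemma~\ref{lemma:count} with $L=2$, there are at most $N_t=e2^{dt}$
cells of level $t\leq T$. There are at most $N_{T+1}=m$ cells of level
$T+1$. We will select a set $Q$ of points on which many members of
$\B$ become unions of few intervals.

For a cell $Y=X_t(a)$, let
\[
\pi(Y)=\min_{0\leq s\leq t}2^s\mu(X_s(a)).
\]
We \emph{keep} a random set of cells, as follows. The root is kept. If
a cell $X$ is kept, then each of its children $Y$ is kept
independently with probability $\pi(Y)/\pi(X)$. No other cells are
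kept. Let $Q$ be the set of points whose cell of level $T+1$ is kept.

Call $a$ \emph{typical} if $\mu(X_t(a))\geq1/(4(T+2)N_t)$ for all
$0\leq t\leq T+1$. The points that are not typical have total measure
at most $1/4$. From $2^{dT}\leq m\leq2^{d(T+1)}$ we get
$2^t/N_t\geq m^{1/d-1}/e$ for all these $t$. So a typical point
satisfies
\begin{equation}\label{eq:keep}
\Pr(a\in Q)=\pi(X_{T+1}(a))\geq\frac{m^{1/d-1}}{4e(T+2)}.
\end{equation}

Let $(a,B)$ be a pair. A \emph{$B$-cell} is a cell $X_t(x)$, where
$x\in B$ and $t$ is the least level with $Z_t(x)\subseteq B$. Here
$1\leq t\leq T+1$, because $B\neq A$. The union of the $B$-cells is
$B$, and $B$ cuts every point of a $B$-cell of level $t$ at level
$t-1$. With the partitions fixed, let $f(a,B)$ be the expected number
of kept $B$-cells, conditioned on $a\in Q$.

Let $Y$ be a $B$-cell of level $t$, and let $X$ be the last cell that
contains both $Y$ and $a$. As $a\notin Y$, the level of $X$ is less
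than $t$. By the definition of $\pi$, there is an $s<t$ with
$Y\subseteq X_s(a)$ and $\pi(X)=2^s\mu(X_s(a))$. Conditioned on
$a\in Q$, the cell $Y$ is kept with probability
\[
\frac{\pi(Y)}{\pi(X)}\leq2^{t-s}\frac{\mu(Y)}{\mu(X_s(a))}.
\]
Summing over $Y$, we obtain
\[
f(a,B)\leq\sum_{0\leq s<t\leq T+1}2^{t-s}\,
\frac{\mu(\{x\in X_s(a):B\text{ cuts $x$ at level $t-1$}\})}{\mu(X_s(a))}.
\]
Average this over $(a,B)$ with respect to $\mu$, grouping the pairs by
the cell $X_s(a)$. The average of $f$ is at most
\[
\sum_{0\leq s<t\leq T+1}2^{t-s}\sum_{x\in A}\mu(x)\,
\nu_{X_s(x)}\{B:B\text{ cuts $x$ at level $t-1$}\}.
\]
We have $r_j+1\geq2^j/T^2$ for $0\leq j\leq T$. Hence, by
Lemma~\ref{lemma:sample}, the expectation of this sum over the random
partitions is at most
\[
K=\binom{T+2}{2}\cdot2dT^2.
\]
Fix partitions for which the average of $f$ is at most $K$.

The pairs $(a,B)$ with $a$ typical and $f(a,B)\leq4K$ have measure at
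least $1/2$. For each of them, conditioned on $a\in Q$, at most $8K$
$B$-cells are kept with probability at least $1/2$. By
\eqref{eq:keep}, there is an outcome in which the pairs $(a,B)$ with
$a\in Q$ and at most $8K$ kept $B$-cells have measure at least
\[
\frac{m^{1/d-1}}{16e(T+2)}.
\]

Order $Q$ so that every cell meets it in an interval. For each of the
pairs just found, $B\cap Q$ is a union of at most $8K$ intervals.
Apply Lemma~\ref{lemma:intervals} to the family of these sets
$B\cap Q$, with
\[
\kappa=8K,\qquad h=\bigl\lceil\sqrt{\ln m/\ln\ln m}\,\bigr\rceil,\qquad
r=\lceil m^{1/h}\rceil.
\]
Some linear order reverses at least a $(18\kappa)^{-h}r^{-2d}$
fraction of their measure. Since $\ln\kappa=O_d(\ln\ln m)$, this
fraction is at least $\exp(-O_d(\sqrt{\ln m\ln\ln m}))$, and the
theorem follows.
\end{proof}

\subsection{Large breadth}

When $d$ is close to $\ln m$, the loss in Lemma~\ref{lemma:intervals}
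is too large. We replace that lemma by one in which the order of the
largest standard example is halved, instead of being reduced by one.

Consider a complete binary tree of height $h$ in which each leaf $v$
carries a point $a_v\in A$; repetitions are allowed. A \emph{request}
is an ordered pair $(v,B)$ with $B\in\B$ and $a_v\notin B$. The leaves
other than $v$ fall into $h$ \emph{sides}, according to the depth of
their last common ancestor with $v$. For the request $(v,B)$, a side
is \emph{full} if all its points lie in $B$, \emph{empty} if none of
its points lies in $B\cup\{a_v\}$, and \emph{mixed} otherwise. Let
$\beta(v,B)$ be the number of mixed sides.

A sequence of distinct leaves \emph{serves} $(v,B)$ if it includes
$v$, and no earlier leaf carries a point of $B\cup\{a_v\}$. For a set
$\Omega$ of requests, let $\sigma(\Omega)$ be the largest number of
requests $(v_i,B_i)\in\Omega$ such that $a_{v_i}\in B_j$ for all
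$i\neq j$. Deleting any of these $B_i$ changes their intersection, so
$\sigma(\Omega)\leq d$ when $\B$ has breadth at most $d$.

\begin{lemma}\label{lemma:tree}
Let $w$ be a nonnegative weight function on a set $\Omega$ of
requests, and let $b>0$ be a real number with $\sigma(\Omega)\leq b$.
Then some sequence serves requests of total weight at least
\[
\frac1b\Bigl(\frac35\Bigr)^h\sum_{\omega\in\Omega}w(\omega)12^{-\beta(\omega)}.
\]
\end{lemma}
\begin{proof}
We use induction on $h$. If $h=0$, the single leaf serves every
request, and $b\geq1$ unless $\Omega$ is empty.

Let $h\geq1$, and number the two subtrees below the root $1$ and $2$.
Divide the requests whose leaf is in subtree $i$ into sets $F_i$,
$E_i$, $M_i$, according as the other subtree is a full, empty, or
mixed side. Every point of either subtree lies in the set $B$ of every
full request from the other one. Hence
$\sigma(F_1)+\sigma(F_2)\leq b$, and we may assume
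$\sigma(F_1)\leq b/2$.

Let $w'(\omega)=w(\omega)12^{-\beta'(\omega)}$, where $\beta'$ counts
only the mixed sides within the subtree of $\omega$. Put
$\lambda=(3/5)^{h-1}/b$. The induction hypothesis provides three
sequences.
\begin{enumerate}[i)]
\item A sequence for $F_1$, obtained with $b/2$ in place of $b$,
serves weight at least $2\lambda w'(F_1)$.
\item A sequence for $E_2\cup F_2$ in subtree $2$, followed by a
sequence for $E_1$ in subtree $1$, serves weight at least
$\lambda w'(E_1\cup E_2\cup F_2)$.
\item A sequence for one of $M_1$ and $M_2$ serves weight at least
$\lambda w'(M_1\cup M_2)/2$.
\end{enumerate}
The average of these bounds with coefficients $3/10$, $6/10$, $1/10$
is
\[
\frac35\lambda\Bigl(w'(E_1\cup E_2\cup F_1\cup F_2)
+\frac{1}{12}w'(M_1\cup M_2)\Bigr),
\]
which is the quantity in the statement.
\end{proof}

\begin{theorem}\label{thm:large}
For all $m,d\geq1$,
\[
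p(m,d)\geq\frac{1}{5d}\,m^{\frac{1}{160d}-1}.
\]
\end{theorem}
\begin{proof}
Let $T=\lfloor(\log_2m)/(21d)\rfloor$. If $T=0$, the bound follows
from $p(m,d)\geq1/m$, so assume $T\geq1$. Given $\B$ and $\mu$, delete
the points with $\mu(a)<1/(2m)$, pass to the trace, and normalize the
measure. This costs a factor of at most $2$, which we restore at the
end. Now $\mu(a)\geq1/(2m)$ for every $a$. If some point has
$\mu(a)\geq m^{-20/21}$, we put it on top and are done. So we may
assume that $\mu(a)\leq2^{-20dT}$ for every $a$.

Run the construction of Section~\ref{sect:cells} with $r_j=d\cdot64^j$
for $1\leq j\leq T$. By Lemma~\ref{lemma:count} with $L=128$, each
level up to $T$ has at most $(128e)^{dT}\leq2^{9dT}$ cells.

We label a complete binary tree of height $T$ at random. The root
carries the cell $A$. If a vertex of depth $t<T$ carries the cell $X$,
then its two children independently receive cells $Y\subseteq X$ of
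level $t+1$, with probabilities $\mu(Y)/\mu(X)$. A leaf $v$ that
carries $X$ receives a point $a_v=x\in X$ with probability
$\mu(x)/\mu(X)$. Give the request $(v,B)$ weight $w(v,B)=\nu_{a_v}(B)$.
The total weight is $2^T$.

Fix a leaf $v$ and a depth $s<T$, and choose $B$ according to
$\nu_{a_v}$. Let $S$ be the side of $v$ that branches off at depth
$s$. We claim that $S$ is mixed with probability at most $1/30$.

For given partitions, the ancestor of $v$ of depth $s$ carries a cell
$X$ of level $s$ with probability $\mu(X)$. Given $X$, the set $B$ has
distribution $\nu_X$. For each $u\in S$, the point $a_u$ is then
independent of $(a_v,B)$, and equals $x\in X$ with probability
$\mu(x)/\mu(X)$. Therefore, by Lemma~\ref{lemma:sample},
\begin{equation}\label{eq:cut}
\Pr(B\text{ cuts $a_u$ at level $t$})\leq64^{-(t-s)}
\qquad(u\in S,\ s<t\leq T).
\end{equation}
Also, for any partitions, the probability that $a_u=a_v$ for some
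$u\in S$ is at most
\[
2^T\sum_X\sum_{x\in X}\frac{\mu(x)^2}{\mu(X)}
\leq2^T\cdot2^{9dT}\cdot2^{-20dT}\leq2^{-10}.
\]

Suppose that $S$ is mixed and none of its leaves carries $a_v$. Then
$B$ contains some $a_u$ with $u\in S$, but not all of them. All these
points lie in one cell of level $s+1$, so
$Z_{s+1}(a_u)\not\subseteq B$. Hence there is a $t$ with $s<t\leq T$
such that $Z_t(a_u)\not\subseteq B$ and $Z_{t+1}(a_u)\subseteq B$. If
$t<T$, then $B$ cuts at level $t$ the point of every leaf that shares
its ancestor of depth $t+1$ with $u$. So it suffices to test one
predetermined leaf below each of the $2^{t-s}$ vertices of depth $t+1$
above $S$. If $t=T$, we test all the leaves of $S$, and there are
fewer than $2^{t-s}$ of them. By \eqref{eq:cut}, the probability that
$S$ is mixed is at most
\[
2^{-10}+\sum_{j\geq1}2^j64^{-j}=2^{-10}+\frac{1}{31}\leq\frac{1}{30},
\]
as claimed.

The expectation of $\beta(v,B)$ is thus at most $T/30$. By convexity,
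the expectation of $\sum_\omega w(\omega)12^{-\beta(\omega)}$ is at
least $2^T12^{-T/30}$. Fix an outcome that attains this value, and
apply Lemma~\ref{lemma:tree} with $b=d$. We get a sequence that serves
weight at least
\[
\frac1d\Bigl(\frac65\cdot12^{-1/30}\Bigr)^T\geq\frac{1.1^T}{d}.
\]

List the points of the sequence from the top down, in the order of
their first occurrence. If $(v,B)$ is served, then $v$ is the first
occurrence of $a_v$, and $(a_v,B)$ is reversed. So distinct served
requests give distinct reversed pairs, and the measure of $(a_v,B)$ is
$\mu(a_v)w(v,B)\geq w(v,B)/(2m)$. Restoring the initial factor of $2$,
and using $\log_2 1.1>21/160$, we conclude that
\[
p(m,d)\geq\frac{1.1^T}{4dm}\geq\frac{m^{1/(160d)}}{4.4\,dm}.\qedhere
\]
\end{proof}

\section{Downsets and general posets}\label{sect:posets}

We apply the preceding results to the closed downsets of a poset. The
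two lemmas needed are close to lemmas in \cite{HMT}, where the poset
is first replaced by its Kimble split. We give direct proofs.

\begin{lemma}\label{lemma:breadth}
If $k\geq3$ and $P$ is $S_k$-free, then the family $\{D[y]:y\in P\}$
has breadth at most $k-1$.
\end{lemma}
\begin{proof}
Otherwise there are at least $k$ closed downsets
$D[y_1],D[y_2],\ldots$, none of which can be deleted without changing
their intersection. So there are elements $x_1,\ldots,x_k$ such that,
for $i,j\in[k]$, we have $x_i\leq y_j$ if and only if $i\neq j$. For
$i\neq j$, either of $x_i\leq x_j$ and $y_j\leq y_i$ would give
$x_i\leq y_i$, so neither holds. If $y_j\leq x_i$ for some $i$ and
$j$, choose $l\in[k]\setminus\{i,j\}$; then $y_j\leq x_i\leq y_l$,
which we have just excluded. Hence these $2k$ elements are distinct
and form $S_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:round}
For all $k\geq3$ and $n\geq3$, we have $D(n,k)\leq3\ln n/p(n,k-1)$.
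\end{lemma}
\begin{proof}
Let $P$ be an $S_k$-free poset on $n$ elements, and let $p=p(n,k-1)$.
The pairs of the family of closed downsets are the $(x,D[y])$ with
$x\not\leq y$, and there are fewer than $n^2$ of them. By
Lemma~\ref{lemma:breadth}, any set of pairs has a $p$ fraction that is
reversed by one linear order. Choosing orders greedily, we reverse all
pairs with $\lceil2\ln n/p\rceil\leq3\ln n/p$ orders.

Given one of these orders, let $\varphi(y)$ be the highest element of
$D[y]$ in it. Sort the elements $y\in P$ by the position of
$\varphi(y)$, breaking ties by a fixed linear extension of $P$. The
result is a linear extension of $P$. If the order reverses $(x,D[y])$,
then $\varphi(x)$ is higher than $\varphi(y)$, so the extension puts
$x$ above $y$. These extensions therefore form a realizer.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}}

Take $m=n$ and $d=k-1$. Lemma~\ref{lemma:round} and
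Theorem~\ref{thm:fixed} give Theorem~\ref{thm:main}, once the factor
$3\ln n$ is absorbed into the exponential. Lemma~\ref{lemma:round} and
Theorem~\ref{thm:large} give Theorem~\ref{thm:uniform}.\qed

\medskip

Together with the lower bounds of \cite{HMT}, we now have
\[
\frac13\leq\gamma_3\leq\frac12,\qquad
1-\frac{1}{k-2}\leq\gamma_k\leq1-\frac{1}{k-1}\quad(k\geq4).
\]
We have not been able to close this gap for any $k$. For $k=4$ it is
tied to a classical problem. The comparability graph of $S_4$ is the
cube $Q_3$. By a counting argument in \cite{HMT}, a bipartite graph
with $n$ vertices and $M$ edges has a subgraph whose poset has
dimension at least $M/\log_2(n!)$. It follows that the Tur\'an number
of $Q_3$ is at most $2D(n,4)\,n\log_2n$. Thus a proof of
$\gamma_4<3/5$ would improve the exponent in the bound $O(n^{8/5})$ of
Erd\H{o}s and Simonovits \cite{ES} for the cube.

For the question of \cite{BFJ}, on the other hand, the bounds match up
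to a constant factor. The second statement below is a direct
consequence of the work of Erd\H{o}s, Kierstead, and Trotter
\cite{EKT} on random posets.

\begin{corollary}
Let $0<t<1$, and let $n$ be sufficiently large in terms of $t$. Every
poset on $2n$ elements with dimension at least $tn$ contains $S_k$ for
$k=\lfloor\ln n/(400\ln\ln n)\rfloor$. Some such poset does not
contain $S_k$ for $k=\lceil3\ln n/\ln\ln n\rceil$.
\end{corollary}
\begin{proof}
For the first value of $k$ we have $(2n)^{1/(160k)}\geq(\ln n)^{5/2}$,
so Theorem~\ref{thm:uniform} gives $D(2n,k)=o(n)$.

For the second statement, take two antichains of size $n$, and put
each element of the first below each element of the second
independently with probability $q$. By \cite{EKT} (see also
\cite[Theorem~1.6]{BHKPTW}), there is a constant $\delta$ such that
for $1/\ln n\leq q\leq1/2$, this poset has dimension greater than
$n-\delta n/(q\ln n)$ with probability tending to $1$. Let
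$q=C/\ln n$, where $C=\max\{1,\delta/(1-t)\}$. The dimension then
exceeds $tn$ with probability tending to $1$. For the second value of
$k$ we have $q^{k-1}=n^{-3+o(1)}$, so the expected number of copies of
$S_k$ is at most $(n^2q^{k-1})^k=o(1)$.
\end{proof}

\end{document}
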